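\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}

\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pt}{\partial}
\newcommand{\da}{\downarrow}
\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cont}{\mathbf C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\iY}{\mathfrak Y}
\newcommand{\graph}{\mathbb G}
\newcommand{\azero}{a^{(0)}}
\newcommand{\aone}{a^{(1)}}

\begin{document}

\title{On the averaging theorem of Freidlin and Hu for elliptic
equations with a small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reflected diffusion with generator $\ve^{-1}L_0+L_1$ is
considered, where both operators have divergence form, $L_1$ is
strictly elliptic, and $L_0$ is elliptic in one part of the domain
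and has a first integral in the rest. Freidlin and Hu showed that,
for every initial point, its slow component converges to a diffusion
on a tree with a delay at the root. We give a short proof of this
theorem. Two choices of a test function show that solutions of the
Neumann problem converge uniformly, and convergence of the processes
follows. No hitting times, barrier functions or mixing estimates are
used, and the assumption on the order of degeneration of $L_0$ is
removed.
\end{abstract}

\section{Introduction}

Let two operators
$$L_iu=\frac12\grad\cdot(a^{(i)}(x)\grad u)\ ,\quad i=0,1\ ,$$
be given in a smooth bounded domain $G\subset\R^d$, $d\ge2$, with
$\azero$ non-negative definite and $\aone$ positive definite. We are
interested in the limit as $\ve\da0$ in the Neumann problem
$$\Big(\frac1\ve L_0+L_1\Big)u^\ve=f\ \text{ in } G\ ,\qquad
\frac{\pt u^\ve}{\pt\gamma^\ve}=0\ \text{ on }\pt G\ ,\eqno(1.1)$$
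where $\gamma^\ve$ is the inward co-normal, and in the limiting
behavior of the associated reflected diffusion $X^\ve_t$.

When $L_0$ has a first integral, the process moves quickly along its
level sets and slowly across them. Contracting each connected
component of a level set to a point produces a graph. The description
of slow motions by diffusions on such graphs is due to Freidlin and
Wentzell \cite{FW93}, \cite[Ch.~8]{FW}. For fast incompressible flows
on surfaces, Dolgopyat and Koralov \cite{DK1}, \cite{DK2} showed that
an ergodic component of positive area becomes a vertex at which the
limit spends positive time.

Freidlin and Hu \cite{FH} obtained the corresponding theorem for
(1.1) when $L_0$ is elliptic in a subdomain $\cE$. Their proof, the
only one known to us, follows \cite{DK2}. It uses the classical
averaging principle outside $\cE$, and a Doeblin condition, uniform
in $\ve$, for the chain of successive visits to the interface. The
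duration of the steps of this chain is estimated by a heat kernel
bound of Nash type and by four barrier functions in curvilinear
coordinates. The barriers require $\azero$ to degenerate exactly
quadratically at the interface.

Related problems have been treated analytically. Ishii and Souganidis
\cite{IS} gave a PDE approach to averaging for Hamiltonian flows.
Barret and von Renesse \cite{BvR} used convergence of Dirichlet forms
for fast drifts, allowing vertices of positive mass; their approach
was corrected and extended by Barret and Raimond \cite{BR}. Closest
to our setting is the work of Chen and Peng \cite{CP}, who let the
conductance tend to infinity on compact sets and obtain a sticky
limit in the sense of finite dimensional distributions. Convergence
of forms is, however, a statement in $L^2$. By itself it says nothing
about a prescribed initial point, such as a point of the interface,
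and the usual H\"older estimates are not uniform here because the
ellipticity ratio is unbounded.

Our proof rests on the following observation. Lift the solution of
the limiting problem from the graph to $G$ and subtract it from
$u^\ve$. The difference solves an equation whose right-hand side does
not depend on $\ve$ and is a bounded functional on $W^{1,1}(G)$. For
such an equation, smallness in $L^1$ implies smallness in the uniform
norm, with a constant that involves only the \emph{lower} ellipticity
bound. The large term $\ve^{-1}\azero$ cannot spoil that bound. So we
treat (1.1) first and deduce the convergence of the processes from
it, which reverses the order of \cite{FH}.

The individual tools are classical. Our energy step is a case of the
monotone convergence of quadratic forms of Kato and Simon (see
\cite{Simon}). The uniform bound is obtained by the truncation method
of De Giorgi and Stampacchia \cite{Stam}, ending with a differential
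inequality as in \cite[Ch.~2, \S5]{LU}; bounds that are likewise
insensitive to a large incompressible drift appear in \cite{BKNR}.
Both steps are proved in full below. The passage to processes is the
perturbed test function method of Kurtz (see \cite[Ch.~4, \S8]{EK}).

The assumptions and the theorems are stated in Section 2 and the
theorems are proved in Section 3. Two elementary computations on the
edges of the graph are postponed to Section 4.

\section{Main results}

We write $[D]$ for the closure of a set $D$ and $|D|$ for its volume.
Let $U_1,\dots,U_r$ be domains with $\cont^{(2)}$ boundaries
$\gamma_k=\pt U_k$, whose closures are disjoint and lie in $G$. Put
$\cE=G\setminus\bigcup_k[U_k]$. We make three assumptions.

\begin{itemize}
\item[(A1)] The matrices $\azero$, $\aone$ are symmetric. The matrix
$\aone$ is positive definite and of class $\cont^{(2)}$ in $[G]$. The
matrix $\azero$ is non-negative definite and Lipschitz in $[G]$, and
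of class $\cont^{(2)}$ near $\pt G$.

\item[(A2)] The set $\cE$ is connected, and $\azero(x)$ is positive
definite for $x\in\cE$.

\item[(A3)] For each $k$ there is a function
$H_k\in\cont^{(2)}([U_k])$, negative in $U_k$ and zero on $\gamma_k$,
whose only critical point in $[U_k]$ is a non-degenerate minimum
$x_k\in U_k$. For $x\in U_k\setminus\{x_k\}$ the kernel of
$\azero(x)$ is spanned by $\grad H_k(x)$.
\end{itemize}

These follow from the hypotheses of \cite{FH}. (A second critical
point is impossible there, since $\azero$ is required to be
degenerate in $[U_k]$ and, away from $x_k$, positive on the vectors
orthogonal to $\grad H_k$.) Nothing is assumed about the rate at
which $\azero$ degenerates as $x\in\cE$ approaches $\gamma_k$.

Let $m_k=H_k(x_k)$. The tree $\graph$ consists of the edges
$I_k=\{(k,h):m_k\le h\le0\}$, with all the points $(k,0)$ identified
to a root $O$. It carries the path metric $\rho$. The continuous map
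$\iY:[G]\to\graph$ sends $[\cE]$ to $O$ and $x\in U_k$ to
$(k,H_k(x))$. The slow component is $Y^\ve_t=\iY(X^\ve_t)$.

For $m_k<h\le0$ let $C_k(h)=\{x\in[U_k]:H_k(x)=h\}$, and put
$$M_k(h)=\int_{C_k(h)}\frac{d\sigma}{|\grad H_k|}\ ,\qquad
p_k(h)=\int_{C_k(h)}\frac{\aone\grad H_k\cdot\grad H_k}
{|\grad H_k|}\,d\sigma\ ,$$
where $d\sigma$ is surface measure. For a function $v$ on $\graph$ we
write $v_k(h)=v(k,h)$ and
$$\cL_kv=\frac1{2M_k}(p_kv_k')'\ .$$
In the notation of \cite{FH}, $p_k(h)=M_k(h)\overline{\aone}(h)$, and
the constant called $p_k$ there is our $p_k(0)$.

Let $D(A)$ be the set of $v\in\cont(\graph)$ with the following
properties: each $v_k$ is of class $\cont^{(2)}$ on $(m_k,0)$; the
functions $\cL_kv$ extend to a single function
$Av\in\cont(\graph)$; the limits $v_k'(0)=\lim_{h\uparrow0}v_k'(h)$
exist; and
$$|\cE|\,Av(O)+\frac12\sum_{k=1}^rp_k(0)v_k'(0)=0\ .\eqno(2.1)$$
The operator $A$ generates a strongly continuous semigroup on
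$\cont(\graph)$, which is the transition semigroup of a Markov
process $Y_t$ with continuous paths (\cite[Theorem 3.1]{FW93},
\cite[Ch.~8, Theorem 2.1]{FW}). This is the limiting process of
\cite{FH}. The following statement contains Theorems 2.1 and 2.2 of
that paper.

\medskip

\textbf{Theorem 2.1.} \textit{Assume (A1)--(A3). For every $x\in[G]$
and $T>0$, the process $Y^\ve_t$ with $X^\ve_0=x$ converges weakly in
$\cont_{[0,T]}(\graph)$, as $\ve\da0$, to the process $Y_t$ with
$Y_0=\iY(x)$. Moreover, if $F$ is a bounded continuous functional on
$\cont_{[0,T]}(\graph)$, then}
$$\lim_{\ve\da0}\ \sup_{x\in[G]}
\big|\E_xF(Y^\ve_\bullet)-\E_{\iY(x)}F(Y_\bullet)\big|=0\ .$$

\medskip

We turn to the Neumann problem. The averages of $f\in\cont([G])$ are
$$\bar f(O)=\frac1{|\cE|}\int_\cE f\,dx\ ,\qquad
\bar f(k,h)=\frac1{M_k(h)}\int_{C_k(h)}\frac{f\,d\sigma}{|\grad H_k|}
\quad(m_k<h<0)\ .$$
By a solution of the averaged equation
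$$\cL_kv=\bar f\ \text{ inside } I_k\ ,\quad k=1,\dots,r\ ,
\eqno(2.2)$$
we always mean a function that is continuous on all of $\graph$ and
of class $\cont^{(2)}$ inside the edges.

\medskip

\textbf{Theorem 2.2.} \textit{Assume (A1)--(A3). Let
$f\in\cont([G])$, $\int_Gf\,dx=0$ and $x_O\in[G]$. Equation (2.2) has
exactly one solution $v$ with $v(\iY(x_O))=0$, and it satisfies (2.1)
with $\bar f(O)$ in place of $Av(O)$. The solutions of (1.1) with
$u^\ve(x_O)=0$ converge to $v\circ\iY$ uniformly on $[G]$ as
$\ve\da0$.}

\medskip

This is Theorem 2.3 of \cite{FH}, with uniform instead of pointwise
convergence. The arXiv version of that theorem has $-\bar f$ in
(2.2); the sign that matches (1.1) is the one above.

As an example, let $G$ and $U_1$ be the discs of radii $2$ and $1$
about the origin of $\R^2$. Take $H_1=|x|^2-1$, $\aone=I$ and
$$\azero(x)=\big(|x|^2+\lambda(|x|)\big)I-xx^*\ ,$$
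where $\lambda$ is smooth, zero on $[0,1]$ and positive on $(1,2]$.
The degeneration at $\gamma_1$ has infinite order, so this case is
not covered by \cite{FH}. Our theorems apply, with
$\cL_1v=2((1+h)v_1')'$ and the gluing condition $3Av(O)+2v_1'(0)=0$.

\section{Proof of Theorems 2.1 and 2.2}

The plan is to show that each $v\in D(A)$, lifted to $G$, is
uniformly close to a solution of (1.1) with $f=(Av)\circ\iY$. That
solution provides an exact martingale for $X^\ve_t$.

We first list the textbook facts that will be used. Below
$\|\cdot\|_p$ is the norm of $L^p(G)$, and $C$, $c$ denote positive
constants that do not depend on $\ve$.

(F1) \textit{The problem with a fixed $\ve$.} The process $X^\ve_t$
is a continuous strong Markov process in $[G]$ (\cite{SV}). If
$f\in\cont([G])$ and $\int_Gf\,dx=0$, then (1.1) has a solution
$u^\ve$ that lies in $W^{2,p}(G)$ for all $p<\infty$, and it is
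unique up to an additive constant (\cite[\S2.4]{Gr}). In particular
$u^\ve$ is continuous on $[G]$, and for all $\vphi\in W^{1,2}(G)$
$$B_\ve(u^\ve,\vphi):=\frac12\int_G\Big(\frac1\ve\azero+\aone\Big)
\grad u^\ve\cdot\grad\vphi\,dx=-\int_Gf\vphi\,dx\ .\eqno(3.1)$$
The process $u^\ve(X^\ve_t)-\int_0^tf(X^\ve_s)ds$ is a
$\Prob_x$-martingale for every $x\in[G]$. Indeed, for smooth $f$ the
solution is of class $\cont^{(2)}$ near $\pt G$, and this is It\^o's
formula, used in the interior in its $W^{2,p}$ version
\cite[\S2.10]{Kr}. The general case follows by uniform approximation
of $f$.

(F2) \textit{The Sobolev--Poincar\'e inequality.} Call
$\vphi\in W^{1,2}(G)$ \emph{centered} if each of the sets
$\{\vphi>0\}$ and $\{\vphi<0\}$ has volume at most $|G|/2$. Any
function becomes centered after subtraction of a median. For centered
$\vphi$,
$$\|\vphi\|_{d/(d-1)}\le C\|\grad\vphi\|_1\ .\eqno(3.2)$$
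This follows from the usual inequality for $\vphi-b$, where $b$ is
the mean of $\vphi$, because $|b|\le|\vphi-b|$ on at least half of
$G$.

(F3) \textit{The martingale problem.} Since $A$ generates a strongly
continuous contraction semigroup, $D(A)$ is dense in $\cont(\graph)$.
Also, the law of $Y_\bullet$ with $Y_0=y$ is the only law on
continuous paths $\omega$ with $\omega_0=y$ under which
$$N^v_t(\omega)=v(\omega_t)-\int_0^tAv(\omega_s)ds$$
is a martingale for every $v\in D(A)$ (\cite[Ch.~4, Theorem
4.1]{EK}).

(F4) \textit{Aldous' criterion} (\cite{Al}, \cite[Ch.~16]{Ka}). A
sequence of continuous processes $Z^n$ in the compact space $\graph$
is tight in $\cont_{[0,\infty)}(\graph)$ if
$\rho(Z^n_{\tau_n+t_n},Z^n_{\tau_n})\to0$ in probability whenever
$\tau_n$ are uniformly bounded stopping times of $Z^n$ and $t_n$ are
positive numbers tending to $0$.

\medskip

All the asymptotic analysis is in the next lemma.

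\medskip

\textbf{Lemma 3.1.} \textit{Let $f\in\cont([G])$, $\int_Gf\,dx=0$,
and let $v$ solve (2.2). The additive constants in the solutions of
(1.1) can be chosen so that $u^\ve\to v\circ\iY$ uniformly on $[G]$
as $\ve\da0$.}

\medskip

\textbf{Proof.} Put $V=v\circ\iY$ and
$$\ell(\vphi)=-\int_G\Big(f\vphi+\frac12\aone\grad V\cdot\grad\vphi
\Big)dx\ ,\qquad\vphi\in W^{1,2}(G)\ .\eqno(3.3)$$
Lemmas 4.1 and 4.2, in which $\ve$ does not appear, state that
$$V\text{ is Lipschitz and }\azero\grad V=0\text{ a.e.}\ ,
\eqno(3.4)$$
$$\ell(\vphi)=0\ \text{ whenever }\ \azero\grad\vphi=0\text{ a.e.}
\eqno(3.5)$$
Choose the constant in $u^\ve$ so that $w^\ve=u^\ve-V$ is centered.
By (3.1) and (3.4),
$$B_\ve(w^\ve,\vphi)=\ell(\vphi)\quad\text{for all }
\vphi\in W^{1,2}(G)\ .\eqno(3.6)$$
For all $\vphi\in W^{1,2}(G)$ we also have
$$\|\grad\vphi\|_2^2\le CB_\ve(\vphi,\vphi)\ ,\qquad
|\ell(\vphi)|\le C\|\grad\vphi\|_1\ .\eqno(3.7)$$
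The first inequality holds because $\azero\ge0$ and $\aone$ is
uniformly positive. In the second we may take $\vphi$ centered, since
$\ell(1)=0$, and then use (3.2) and the boundedness of $f$ and
$\grad V$.

\textit{Step 1: convergence in $L^1$.} Taking $\vphi=w^\ve$ in (3.6)
gives
$$\|\grad w^\ve\|_2^2\le C\ell(w^\ve)\le C\|\grad w^\ve\|_2\ .
\eqno(3.8)$$
Thus $w^\ve$ is bounded in the Hilbert space $W^{1,2}(G)/\R$, on
which $\ell$ is continuous. Let $w$ be a weak limit along a sequence
$\ve\da0$. Put $\vphi=w$ in (3.6), multiply by $\ve$ and pass to the
limit. We get $\int_G\azero\grad w\cdot\grad w\,dx=0$. Hence
$\azero\grad w=0$ a.e., and $\ell(w)=0$ by (3.5). This holds for
every weak limit, so $\ell(w^\ve)\to0$. Now (3.8) and (3.2) give
$\|w^\ve\|_1\to0$.

\textit{Step 2: from $L^1$ to the uniform norm.} For $t\ge0$ let
$$\vphi_t=\max(w^\ve-t,0)\ ,\quad\mu(t)=|\{w^\ve>t\}|\ ,\quad
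\Phi(t)=\|\vphi_t\|_1=\int_t^\infty\mu(s)ds\ .$$
The function $\vphi_t$ is centered. Its gradient equals
$\grad w^\ve$ on $\{w^\ve>t\}$ and vanishes a.e.\ elsewhere, so
$B_\ve(\vphi_t,\vphi_t)=B_\ve(w^\ve,\vphi_t)=\ell(\vphi_t)$. By the
Cauchy--Schwarz inequality and (3.7),
$$\|\grad\vphi_t\|_1^2\le\mu(t)\|\grad\vphi_t\|_2^2
\le C\mu(t)\ell(\vphi_t)\le C\mu(t)\|\grad\vphi_t\|_1\ .$$
Therefore $\|\grad\vphi_t\|_1\le C\mu(t)$. H\"older's inequality and
(3.2) yield
$$\Phi(t)\le\mu(t)^{1/d}\|\vphi_t\|_{d/(d-1)}
\le C\mu(t)^{(d+1)/d}\ ,$$
with $C$ independent of $t$ and $\ve$. On the interval
$0\le t<\max w^\ve$ the function $\Phi$ is positive and Lipschitz,
and almost everywhere on it
$$\frac d{dt}\,\Phi(t)^{1/(d+1)}
=-\frac{\mu(t)}{(d+1)\,\Phi(t)^{d/(d+1)}}\le-c\ .$$
Integration over this interval gives
$c\max w^\ve\le\Phi(0)^{1/(d+1)}$. The same argument applies to
$-w^\ve$ and $-\ell$. Consequently
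$$\max_{[G]}|w^\ve|\le C\|w^\ve\|_1^{1/(d+1)}\ ,$$
which tends to $0$ by Step 1. $\square$

\medskip

\textbf{Proof of Theorem 2.1.} Let $v\in D(A)$ and
$f=(Av)\circ\iY$. Then $f$ is continuous and $\bar f=Av$, so $v$
solves (2.2). By formula (4.2) of Lemma 4.1, the gluing condition
(2.1) says precisely that $\int_Gf\,dx=0$. Take $u^\ve$ from Lemma
3.1 and put $\eta_\ve(v)=\max_{[G]}|u^\ve-v\circ\iY|$. Then, for all
$t$ and along every path,
$$\Big|N^v_t(Y^\ve_\bullet)-\Big(u^\ve(X^\ve_t)-\int_0^tf(X^\ve_s)ds
\Big)\Big|\le\eta_\ve(v)\ ,\qquad\lim_{\ve\da0}\eta_\ve(v)=0\ .
\eqno(3.9)$$
By (F1), the expression in the inner parentheses is a martingale for
every initial point. Fix sequences $\ve_n\to0$ and $x_n\to x$ in
$[G]$, and let $Z^n$ be the process $Y^{\ve_n}$ under $\Prob_{x_n}$.

\textit{Tightness.} Given $\delta>0$, choose a finite $\delta$-net
$\{y_j\}$ in $\graph$ and functions $v^j\in D(A)$ with
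$|v^j-\rho(\cdot,y_j)|\le\delta$. For $z\in[G]$ pick $j$ with
$\rho(\iY(z),y_j)\le\delta$. Then $v^j(\iY(z))\le2\delta$ and
$\rho(\cdot,\iY(z))\le v^j+2\delta$. So (3.9) gives
$$\sup_{z\in[G]}\E_z\,\rho(Y^\ve_t,Y^\ve_0)\le
4\delta+\max_j\Big(t\max_\graph|Av^j|+2\eta_\ve(v^j)\Big)\ .$$
As $\delta$ is arbitrary, the left-hand side tends to $0$ when
$(t,\ve)\to(0,0)$. By the strong Markov property of $X^{\ve_n}$, its
value at $(t_n,\ve_n)$ bounds
$\E\,\rho(Z^n_{\tau_n+t_n},Z^n_{\tau_n})$ for any bounded stopping
time $\tau_n$. Hence the sequence $Z^n$ is tight by (F4).

\textit{The limit.} Let $v\in D(A)$ and $s<t$, and let $\Xi$ be a
bounded continuous functional of the path on $[0,s]$. By (3.9),
$$\big|\E\big[\Xi(Z^n)\big(N^v_t(Z^n)-N^v_s(Z^n)\big)\big]\big|
\le2\eta_{\ve_n}(v)\sup|\Xi|\to0\ .$$
The functional $\Xi\cdot(N^v_t-N^v_s)$ is bounded and continuous.
Thus $N^v_t$ is a martingale under every limit point of the laws of
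$Z^n$, and under such a law the path starts at $\iY(x)$. By (F3),
$Z^n$ converges weakly to $Y_\bullet$ with $Y_0=\iY(x)$.

We have shown that
$\E_{x_n}F(Y^{\ve_n}_\bullet)\to\E_{\iY(x)}F(Y_\bullet)$ whenever
$\ve_n\to0$ and $x_n\to x$. Since $[G]$ is compact, this implies that
the limit is continuous in $x$ and that the convergence is uniform.
$\square$

\medskip

\textbf{Proof of Theorem 2.2.} Existence and uniqueness of $v$ follow
from (4.1), and the gluing condition from (4.2). Let $\tilde u^\ve$
be the solutions given by Lemma 3.1. Then
$u^\ve=\tilde u^\ve-\tilde u^\ve(x_O)$ and
$\tilde u^\ve(x_O)\to v(\iY(x_O))=0$, so $u^\ve\to v\circ\iY$
uniformly. $\square$

\section{Auxiliary results used in Section 3}

We begin with the geometry of $U_k$. Move a point $z\in\gamma_k$ for
time $|h|$ along the $\cont^{(1)}$ vector field
$-\grad H_k/|\grad H_k|^2$. Along this flow $H_k$ decreases at unit
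speed, and the reversed flow carries every point other than $x_k$ to
$\gamma_k$. We thus obtain $\cont^{(1)}$ coordinates
$(z,h)\in\gamma_k\times(m_k,0]$ on $[U_k]\setminus\{x_k\}$, in which
$H_k=h$.

Put $U_k(h)=\{x\in U_k:H_k(x)<h\}$. The minimum is non-degenerate, so
$|U_k(h)|\le C(h-m_k)^{d/2}$, and $U_k(h)$ is convex for $h$ close to
$m_k$. Its boundary $C_k(h)$ is then connected, because $d\ge2$.
Hence $\gamma_k$, which is diffeomorphic to $C_k(h)$, is connected.

For $f\in\cont([G])$ let
$$q_k(h)=\int_{U_k(h)}f\,dx\ .$$
By the coarea formula, $q_k$ is of class $\cont^{(1)}$ on $(m_k,0]$
and $q_k'=M_k\bar f$ inside $I_k$. Also $q_k(h)\to0$ as $h\da m_k$.

\medskip

\textbf{Lemma 4.1.} \textit{Let $f\in\cont([G])$. The solutions of
(2.2) are exactly the functions
$$v_k(h)=v(O)-2\int_h^0\frac{q_k(s)}{p_k(s)}\,ds\ ,\eqno(4.1)$$
where $v(O)$ is arbitrary. For each of them, $V=v\circ\iY$ is
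Lipschitz, $\azero\grad V=0$ a.e., and}
$$|\cE|\,\bar f(O)+\frac12\sum_{k=1}^rp_k(0)v_k'(0)=\int_Gf\,dx\ .
\eqno(4.2)$$

\medskip

\textbf{Proof.} By the divergence theorem,
$$p_k(h)=\int_{U_k(h)}\grad\cdot(\aone\grad H_k)\,dx\ ,$$
so $p_k$ is of class $\cont^{(1)}$ on $(m_k,0]$. At $x_k$ the
integrand equals the trace of the product of $\aone$ and the Hessian
of $H_k$, which is positive. The positive continuous function
$p_k(h)/|U_k(h)|$ therefore has a positive limit as $h\da m_k$, and
$$c\,|U_k(h)|\le p_k(h)\le C|U_k(h)|\ ,\qquad m_k<h\le0\ .$$
The lower bound shows that $q_k/p_k$ is bounded. The upper bound gives
$p_k(h)\le C(h-m_k)^{d/2}$, so $1/p_k$ is not integrable at $m_k$.

Inside $I_k$, equation (2.2) reads $(p_kv_k')'=2q_k'$. Equivalently,
$v_k'=(2q_k+b_k)/p_k$ for some constant $b_k$. Such a function $v_k$
has a finite limit at $m_k$ if and only if $b_k=0$. This proves (4.1)
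and shows that $v_k'$ is bounded.

It follows that $V$ is Lipschitz, with $\grad V=0$ in $\cE$ and
$\grad V=v_k'(H_k)\grad H_k$ in $U_k\setminus\{x_k\}$. By (A3),
$\azero\grad V=0$ a.e. Finally,
$\frac12p_k(0)v_k'(0)=q_k(0)=\int_{U_k}f\,dx$, which gives (4.2).
$\square$

\medskip

\textbf{Lemma 4.2.} \textit{Let $f\in\cont([G])$, $\int_Gf\,dx=0$,
let $v$ solve (2.2), and define $\ell$ by (3.3). If
$\vphi\in W^{1,2}(G)$ and $\azero\grad\vphi=0$ a.e., then
$\ell(\vphi)=0$.}

\medskip

\textbf{Proof.} By (A2), $\vphi$ is constant in $\cE$. Since
$\ell(1)=0$, we may assume that $\vphi=0$ there. We may also assume
that $\vphi$ is bounded: its truncations at the levels $\pm n$ have
the same properties and converge to $\vphi$ in $W^{1,2}(G)$.

By (A3), $\grad\vphi$ is parallel to $\grad H_k$ a.e.\ in $U_k$. In
the coordinates $(z,h)$ this means that the weak derivatives of
$\vphi$ in $z$ vanish. As $\gamma_k$ is connected, $\vphi=\psi(H_k)$
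a.e.\ in $U_k$, where $\psi$ is bounded and belongs to $W^{1,2}(h,0)$
for every $h\in(m_k,0)$. We take the continuous version of $\psi$.
The traces of $\vphi$ on the two sides of $\gamma_k$ agree, so
$\psi(0)=0$.

Now use the coarea formula and the identities $M_k\bar f=q_k'$ and
$\frac12p_kv_k'=q_k$:
$$\int_{U_k\setminus U_k(h)}\Big(f\vphi+\frac12\aone\grad V\cdot
\grad\vphi\Big)dx=\int_h^0(q_k'\psi+q_k\psi')\,ds=-q_k(h)\psi(h)\ .$$
The right-hand side tends to $0$ as $h\da m_k$. Thus each $U_k$
contributes zero to $\ell(\vphi)$, and the integrand in (3.3)
vanishes in $\cE$. $\square$

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, Stopping times and tightness, \textit{Ann.
Probab.} \textbf{6} (1978), 335--340.

\bibitem{BR} F. Barret, O. Raimond, An averaging principle for
stochastic flows and convergence of non-symmetric Dirichlet forms,
arXiv:2003.07587.

\bibitem{BvR} F. Barret, M. von Renesse, Averaging principle for
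diffusion processes via Dirichlet forms, arXiv:1307.4248.

\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov, L. Ryzhik, The
explosion problem in a flow, \textit{J. Anal. Math.} \textbf{110}
(2010), 31--65.

\bibitem{CP} Z.-Q. Chen, J. Peng, Markov processes with darning and
their approximations, arXiv:1702.01898.

\bibitem{DK1} D. Dolgopyat, L. Koralov, Averaging of Hamiltonian
flows with an ergodic component, \textit{Ann. Probab.} \textbf{36}
(2008), 1999--2049.

\bibitem{DK2} D. Dolgopyat, L. Koralov, Averaging of incompressible
flows on two-dimensional surfaces, \textit{J. Amer. Math. Soc.}
\textbf{26} (2013), 427--449.

\bibitem{EK} S. Ethier, T. Kurtz, \textit{Markov Processes:
Characterization and Convergence}, Wiley, 1986.

\bibitem{FH} M. Freidlin, W. Hu, On second order elliptic equations
with a small parameter, \textit{Comm. Partial Differential Equations}
\textbf{38} (2013), 1712--1736; arXiv:1203.5096.

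\bibitem{FW93} M. Freidlin, A. Wentzell, Diffusion processes on
graphs and the averaging principle, \textit{Ann. Probab.} \textbf{21}
(1993), 2215--2245.

\bibitem{FW} M. Freidlin, A. Wentzell, \textit{Random Perturbations
of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{Gr} P. Grisvard, \textit{Elliptic Problems in Nonsmooth
Domains}, Pitman, 1985.

\bibitem{IS} H. Ishii, P. Souganidis, A pde approach to small
stochastic perturbations of Hamiltonian flows, \textit{J.
Differential Equations} \textbf{252} (2012), 1748--1775.

\bibitem{Ka} O. Kallenberg, \textit{Foundations of Modern
Probability}, 2nd ed., Springer, 2002.

\bibitem{Kr} N. Krylov, \textit{Controlled Diffusion Processes},
Springer, 1980.

\bibitem{LU} O. Ladyzhenskaya, N. Ural'tseva, \textit{Linear and
Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Simon} B. Simon, A canonical decomposition for quadratic
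forms with applications to monotone convergence theorems, \textit{J.
Funct. Anal.} \textbf{28} (1978), 377--385.

\bibitem{Stam} G. Stampacchia, Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus,
\textit{Ann. Inst. Fourier} \textbf{15} (1965), 189--257.

\bibitem{SV} D. Stroock, S.R.S. Varadhan, Diffusion processes with
boundary conditions, \textit{Comm. Pure Appl. Math.} \textbf{24}
(1971), 147--225.

\end{thebibliography}

\end{document}
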